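\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\labelenumi}{\textnormal{(\roman{enumi})}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Emb}{Emb}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bR}{\mathbf{R}}

\title{Exact Fraïssé limits of metric structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

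\begin{document}

\begin{abstract}
  We refine the Fraïssé correspondence for metric structures so that it accounts for \emph{exact} homogeneity.
  In any language, the ages of separable ultra-homogeneous structures are precisely the Fraïssé classes with \emph{tight amalgamation}, and the equivalence holds one finitely generated structure at a time.

  We then show that an $\aleph_0$-categorical ultra-homogeneous Banach space is a Hilbert space, and that the isometry group of the Gurarij space has no transitive continuous isometric action on a non-trivial complete metric space, as conjectured by Ben Yaacov.
\end{abstract}

\maketitle

\section*{Introduction}

The Fraïssé theorem for metric structures, in the form due to Itaï \textsc{Ben Yaacov} \cite{Ben15}, matches Fraïssé classes with separable \emph{approximately} ultra-homogeneous structures.
Some limits, such as the Urysohn space, are exactly ultra-homogeneous: every finite partial isomorphism extends to an automorphism.
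Others, such as the Gurarij space, are not, even though their age has exact amalgamation.
The theorem does not tell the two kinds apart, and it is doubted in \cite{Ben15} that the exact notion has a Fraïssé theory.
The best general result we know of is due to Bryant, Nies and Tupper \cite{BNT21}: in a relational language, a Lipschitz bound on one-point amalgams is sufficient for exactness.

We give a condition which is necessary and sufficient, with no restriction on the language.
Call a member $\fA$ of a class a \emph{tight base} if small displacements of $\fA$ can be followed by small displacements of any given extension of $\fA$.
Our main result, Theorem~\ref{thm:Main}, says that:
\begin{enumerate}
\item The limit of a Fraïssé class is exactly homogeneous over $\fA$ if and only if $\fA$ is a tight base.
\item A class is the age of a separable ultra-homogeneous structure if and only if it is a Fraïssé class all of whose members are tight bases.
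\end{enumerate}
Tightness is a quantifier-free counterpart of the \emph{$d$-finiteness} of Ben Yaacov and Usvyatsov \cite{BU07}, who used it to remove the error from approximate saturation.
The proof of the general theorem is short, and most of our work goes into two questions about exactness for Banach spaces:
\begin{itemize}
\item Ferenczi, Lopez-Abad, Mbombo and Todorcevic \cite{FLMT20} asked whether a separable ultra-homogeneous Banach space must be a Hilbert space.
  This multidimensional form of Mazur's rotation problem (see \cite{CFR}) is reported as open in \cite{RF26}.
  We prove that the answer is positive for $\aleph_0$-categorical spaces, and in particular for all Fraïssé Banach spaces in the sense of \cite{FLMT20}.
  Exactness in dimensions one and two is enough (Theorem~\ref{thm:Hilbert}).
\item A limit which is not exact may become so in another presentation, through the use of imaginary sorts.
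  Ben Yaacov \cite[Section~2]{Ben18} conjectured that this is impossible for the Gurarij space.
  More precisely, he conjectured that it weakly eliminates metric imaginaries, and that its isometry group cannot act transitively on a non-trivial complete metric space.
  We prove both assertions (Theorems~\ref{thm:WEMI} and~\ref{thm:NoTransitive}).
\end{itemize}
We do not settle the first question without a compactness hypothesis, nor Mazur's problem itself.

\section{Transitive actions}

In this section a Polish group $G$ acts continuously on a Polish space $Y$, and $G_y$ is the stabiliser of $y$.
We use the following case of a theorem of Effros.

\begin{fct}[\cite{Eff65}]
  \label{fct:Effros}
  If the orbit $Gy$ is closed, then $g \mapsto gy$ is an open map from $G$ onto $Gy$.
  Consequently, if $g_n y \rightarrow y$, then $g_n = u_n h_n$ with $u_n \rightarrow 1$ and $h_n \in G_y$.
\end{fct}

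The converse we need is of a well known kind (compare with the criteria for non-meagre orbits in \cite{KR07}).
It will be our only back-and-forth argument.

\begin{lem}
  \label{lem:Transitive}
  Assume that every orbit is dense, and that $\overline{Uy}$ is a neighbourhood of $y$ for every $y \in Y$ and every neighbourhood $U$ of $1$.
  Then the action is transitive.
\end{lem}
\begin{proof}
  Fix complete compatible distances on $G$ and $Y$.
  For open $U \subseteq G$ let $U * y$ be the interior of $\overline{Uy}$.
  Applying the hypothesis to $uy$ and $Uu^{-1}$, for $u \in U$, we see that $Uy \subseteq U * y$.

  Let $x,y \in Y$, and call a pair $(U,V)$ of open subsets of $G$ \emph{good} if $U * x$ meets $V * y$.
  By density, $(G,G)$ is good.
  If $(U,V)$ is good then $(U * x) \cap (V * y)$ is a non-empty open subset of $\overline{Ux}$, so it contains $ux$ for some $u \in U$.
  Then $(U',V)$ is good for every open $U' \ni u$.
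  We may choose $U'$ such that $\overline{U'} \subseteq U$ and both $U'$ and $U'x$ have arbitrarily small diameter.
  Doing this on each side in turn, we obtain good pairs $(U_n,V_n)$ shrinking to a pair of points $(u,v)$, with
  \begin{gather*}
    d(ux,vy) \leq \operatorname{diam} (U_n x) + \operatorname{diam} (V_n y) \rightarrow 0.
  \end{gather*}
  Thus $ux = vy$.
\end{proof}

\section{Exact Fraïssé limits via tight amalgamation}

We follow the conventions of \cite{Ben15}.
Structures are complete metric spaces carrying continuous real-valued predicates and continuous functions, $\langle \bar a \rangle$ is the closed substructure generated by $\bar a$, and tuples carry the maximum distance.
Classes are closed under isomorphism, and a \emph{$\cK$-structure} is one whose finitely generated substructures lie in $\cK$.
We write $\cK_n$ for the class of generating $n$-tuples of members of $\cK$.
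On it, $d^\cK(\bar a,\bar b)$ is the infimum of the distances between the two tuples over all joint embeddings in members of $\cK$.
A \emph{Fraïssé class} is a hereditary class with joint embedding and amalgamation up to arbitrarily small error, such that each $(\cK_n,d^\cK)$ is separable and complete and every symbol is $d^\cK$-continuous \cite[Definition~2.12]{Ben15}.

A structure is \emph{ultra-homogeneous} if every finite partial isomorphism extends to an automorphism.
It is \emph{approximately} so if every such map can be approximated arbitrarily well, on its domain, by automorphisms.

\begin{fct}[{\cite[Corollary~2.20 and Theorem~2.21]{Ben15}}]
  \label{fct:Fraisse}
  A class $\cK$ is Fraïssé if and only if it is the age of a separable approximately ultra-homogeneous structure $\fM$.
  This structure, denoted $\lim \cK$, is unique and embeds every separable $\cK$-structure $\fB$.
  Moreover, given a finite tuple $\bar c$ in $\fB$, an embedding $h\colon \langle \bar c \rangle \rightarrow \fM$ and $\varepsilon > 0$, some embedding $f\colon \fB \rightarrow \fM$ satisfies $d(f\bar c,h\bar c) < \varepsilon$.
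\end{fct}

For $n$-tuples in $\fM = \lim \cK$ we have
\begin{gather}
  \label{eq:Distance}
  d^\cK(\bar a,\bar b) = \inf \, \bigl\{ d(g\bar a,\bar b) : g \in \Aut(\fM) \bigr\}.
\end{gather}
Indeed, $\leq$ is clear, and for $\geq$ we realise a joint embedding inside $\fM$ and use approximate homogeneity twice.

Let $\Emb(\fA,\fM)$ be the space of embeddings, with point-wise convergence.
When $\fA = \langle \bar a \rangle \in \cK$, the map $f \mapsto f\bar a$ identifies it with a closed subset of $M^n$.
To see this, assume that $f_k \bar a$ converges.
Then $f_k$ converges at every term in $\bar a$, hence on all of $A$ since each $f_k$ is isometric, and the limit is an embedding by continuity of the symbols.
Thus the Polish group $\Aut(\fM)$ acts continuously on the Polish space $\Emb(\fA,\fM)$, with dense orbits.

\begin{dfn}
  \label{dfn:Tight}
  Let $\cK$ be a hereditary class of finitely generated structures.
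  We say that $\fA = \langle \bar a \rangle \in \cK$ is a \emph{tight base} if for every extension $\fA \subseteq \fB \in \cK$, finite tuple $\bar b$ in $\fB$ and $\varepsilon > 0$ there is $\delta > 0$ with the following property:
  \begin{quote}
    Whenever $\fC \in \cK$ and $f\colon \fB \rightarrow \fC$, $g\colon \fA \rightarrow \fC$ are embeddings with $d(f\bar a,g\bar a) < \delta$, there are $\fC \subseteq \fD \in \cK$ and an embedding $h\colon \fB \rightarrow \fD$ which extends $g$ and satisfies $d(f\bar b,h\bar b) < \varepsilon$.
  \end{quote}
  We say that $\cK$ has the \emph{TAP (Tight Amalgamation Property)} if all its members are tight bases.
\end{dfn}

The next result shows in particular that, in a Fraïssé class, the choice of generators is immaterial.

\begin{thm}
  \label{thm:Local}
  Let $\cK$ be a Fraïssé class, $\fM = \lim \cK$ and $\fA = \langle \bar a \rangle \in \cK$.
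  Then the following are equivalent:
  \begin{enumerate}
  \item The structure $\fA$ is a tight base.
  \item The group $G = \Aut(\fM)$ acts transitively on $\Emb(\fA,\fM)$.
  \item For every separable $\cK$-structure $\fB \supseteq \fA$, the restriction map $\Emb(\fB,\fM) \rightarrow \Emb(\fA,\fM)$ is surjective and open.
  \end{enumerate}
\end{thm}
\begin{proof}
  (i) $\Rightarrow$ (ii).
  We check the hypothesis of Lemma~\ref{lem:Transitive} at $y \in \Emb(\fA,\fM)$, which we may take to be an inclusion.
  We may assume that $U = \{u \in G : d(u\bar b,\bar b) < 3\varepsilon\}$ for some finite $\bar b$ and $\varepsilon > 0$.
  Let $\delta$ be given by tightness for $\fB = \langle \bar a,\bar b \rangle$, $\bar b$ and $\varepsilon$.

  Let $g \in \Emb(\fA,\fM)$ satisfy $d(g\bar a,\bar a) < \delta$, and let $0 < \eta < \varepsilon$.
  There are $\langle \bar a,\bar b,g\bar a \rangle \subseteq \fD \in \cK$ and $h\colon \fB \rightarrow \fD$ extending $g$ with $d(h\bar b,\bar b) < \varepsilon$.
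  By Fact~\ref{fct:Fraisse} some embedding $k\colon \fD \rightarrow \fM$ moves $\bar b$ and $g\bar a$ by less than $\eta$.
  Choose $u \in G$ within $\eta$ of $kh$ on $\bar a\bar b$.
  Then $d(u\bar b,\bar b) < \varepsilon + 2\eta$, so $u \in U$, and $d(u\bar a,g\bar a) < 2\eta$.
  Since $\eta$ is arbitrary, $g \in \overline{Uy}$.

  (ii) $\Rightarrow$ (iii).
  The restriction map is equivariant and its domain is not empty, so it is surjective.
  If $O \subseteq \Emb(\fB,\fM)$ is open and $f \in O$, then $U = \{u \in G : uf \in O\}$ is a neighbourhood of $1$.
  The image of $O$ contains $U \cdot (f|_A)$, which is a neighbourhood of $f|_A$ by Fact~\ref{fct:Effros}.

  (iii) $\Rightarrow$ (i).
  Let $\fB$, $\bar b$ and $\varepsilon$ be given, where we may assume that $\fB \subseteq \fM$.
  By openness there is $0 < \delta < \varepsilon/2$ such that every $g \in \Emb(\fA,\fM)$ with $d(g\bar a,\bar a) < 2\delta$ extends to some $h\colon \fB \rightarrow \fM$ with $d(h\bar b,\bar b) < \varepsilon/2$.
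  Let $\fC$, $f$ and $g$ be as in Definition~\ref{dfn:Tight}.
  By Fact~\ref{fct:Fraisse} we may assume that $\fC \subseteq \fM$ and that $f$ moves $\bar a\bar b$ by less than $\delta$.
  Then $d(g\bar a,\bar a) < 2\delta$, so we obtain $h$ as above, and $d(f\bar b,h\bar b) < \varepsilon$.
  We take $\fD = \langle C \cup hB \rangle$.
\end{proof}

\begin{thm}
  \label{thm:Main}
  Let $\cK' \subseteq \cK$ be classes of finitely generated structures.
  Then the following are equivalent:
  \begin{enumerate}
  \item The class $\cK$ is Fraïssé, and every member of $\cK'$ is a tight base in $\cK$.
  \item The class $\cK$ is the age of a separable approximately ultra-homogeneous structure $\fM$ in which every isomorphism between substructures belonging to $\cK'$ extends to an automorphism.
  \end{enumerate}
  In this case $\fM$ is unique, and every embedding of $\fA \in \cK'$ in $\fM$ extends to any separable $\cK$-structure containing $\fA$.

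  In particular, $\cK$ is the age of a separable ultra-homogeneous structure if and only if it is a Fraïssé class with TAP.
\end{thm}
\begin{proof}
  By Fact~\ref{fct:Fraisse}, under either condition $\cK$ is a Fraïssé class, and the only candidate for $\fM$ is its limit.
  Every isomorphism between copies of $\fA$ in $\fM$ extends to an automorphism if and only if $\Aut(\fM)$ is transitive on $\Emb(\fA,\fM)$.
  Now apply Theorem~\ref{thm:Local} to each $\fA \in \cK'$.
\end{proof}

The theorem of \cite{Ben15} is the case $\cK' = \varnothing$, and the exact correspondence is the case $\cK' = \cK$.

\begin{rmk}
  \label{rmk:OnePoint}
  In order to prove TAP it suffices to check Definition~\ref{dfn:Tight}, for all $\bar a$, when $\bar b = \bar ab$ has one more point and generates $\fB$.
  In the general case, enlarge $\bar b$ to a generating tuple $\bar a b_1 \ldots b_m$ and extend $g$ one point at a time.
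  The constants are chosen backwards, the $\delta$ of each step serving as the $\varepsilon$ of the previous one.
\end{rmk}

\section{Examples of exact and inexact limits}

\subsection{Relational examples}

Consider a relational language with finitely many symbols of each arity, and let $d_\infty$ be the largest discrepancy between the values of the predicates on two tuples.
The \emph{bounded amalgamation property} of \cite{BNT21} requires that any $\bar aw, \bar az \in \cK_n$ have an amalgam over $\bar a$ in which $d(w,z) \leq c_n d_\infty(\bar aw,\bar az)$.
It implies exact amalgamation.

For a Fraïssé class it also implies TAP.
Indeed, let $\fB = \langle \bar ab \rangle$, let $f$, $g$ and $\fC$ be as in Definition~\ref{dfn:Tight}, and let $(g\bar a,z)$ be an abstract copy of $\bar ab$.
The tuple $(g\bar a,fb)$ is within $\delta$ of $\bar ab$ for $d^\cK$.
For small $\delta$ it is therefore $d_\infty$-close to $(g\bar a,z)$, by continuity of the symbols.
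We amalgamate the two with $d(fb,z) < \varepsilon$, amalgamate the result with $\fC$, and conclude by Remark~\ref{rmk:OnePoint}.

The converse fails, even for pure metric spaces.
The metric space $\ell^2$ is ultra-homogeneous, so its age has TAP.
Let $e,e'$ be orthonormal, $\bar a = (e,-e)$, $w = 0$ and $z = te'$ with $t > 0$.
Then $d_\infty(\bar aw,\bar az) \leq t^2/2$, while in every Euclidean amalgam $w$ is the midpoint of $\bar a$, so $d(w,z) = t$.

\subsection{Classes of Banach spaces}

Let $X$ be a separable real Banach space, and let $G$ be its group of surjective linear isometries.
Recall that $X$ is \emph{$\aleph_0$-categorical} if for every $n$ the metric space of orbit closures of $n$-tuples in its unit ball is compact.
This holds of the Fraïssé Banach spaces of \cite{FLMT20}, see \cite[Theorem~5.13]{FR23}.
We only need the case $n = 3$, which reads:
\begin{quote}
  (C) Every bounded sequence in $X^3$ has a subsequence $(\bar x_n)$ such that $g_n \bar x_n$ converges for suitable $g_n \in G$.
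\end{quote}

\begin{fct}[Stechkin \cite{Ste63}]
  \label{fct:Stechkin}
  Let $S$ be a non-empty closed subset of a uniformly convex Banach space.
  Then the points which have exactly one nearest point in $S$ form a comeagre set.
\end{fct}

For a pair $\bar x \in X^2$, let $V(\bar x)$ be the closed subspace of vectors fixed by the stabiliser $G_{\bar x}$.
This is an \emph{envelope} in the sense of Ferenczi and Lopez-Abad \cite{FL24}.
It contains $\bar x$, we have $V(g\bar x) = gV(\bar x)$, and $V(\bar y) \subseteq V(\bar x)$ whenever $\bar y$ lies in $V(\bar x)$.

\begin{lem}
  \label{lem:Envelope}
  Assume that $X$ satisfies \textnormal{(C)}, that $G$ is transitive on the unit sphere, and that every orbit in $X^2$ is closed.
  Then
  \begin{enumerate}
  \item The space $X$ is uniformly convex.
  \item Every $V(\bar x)$ is finite dimensional.
  \item For every $\bar x$, we have $\dim V(\bar x') \geq \dim V(\bar x)$ for all $\bar x'$ close enough to $\bar x$.
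  \end{enumerate}
\end{lem}
\begin{proof}
  The norm of a separable space is Gâteaux differentiable on a dense set \cite{Maz33}, hence, by transitivity, at every unit vector.
  Thus the invariant continuous functions
  \begin{gather*}
    (x,y) \mapsto t^{-1} \bigl( \|x+ty\| + \|x-ty\| - 2 \bigr), \qquad \|x\| = \|y\| = 1,
  \end{gather*}
  decrease to zero with $t$.
  By (C) and Dini's theorem they do so uniformly, so $X$ is uniformly smooth and therefore reflexive.
  Its unit ball then has an extreme point, and by transitivity $X$ is strictly convex.
  By (C) again, the supremum of $\|x+y\|$ over unit vectors with $\|x-y\| \geq \varepsilon$ is attained, so it is less than $2$.
  This proves the first item.

  For the second, let $(y_n)$ be a bounded sequence in $V(\bar x)$.
  Passing to a subsequence, we have $g_n (\bar x,y_n) \rightarrow (\bar x',y)$ for some $g_n \in G$.
  The orbit of $\bar x$ is closed, so it contains $\bar x'$, and we may assume that $\bar x' = \bar x$.
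  Write $g_n = u_n h_n$ as in Fact~\ref{fct:Effros}.
  Then $u_n y_n = g_n y_n \rightarrow y$ and $u_n^{-1} y \rightarrow y$, so $y_n \rightarrow y$.
  Thus the unit ball of $V(\bar x)$ is compact.

  For the third, let $y \in V(\bar x)$ and $\varepsilon > 0$.
  By Fact~\ref{fct:Effros} there is $\delta > 0$ such that $d(g\bar x,\bar x) < 2\delta$ implies $\|gy-y\| \leq \varepsilon$.
  If $d(\bar x',\bar x) < \delta$, this applies to all $g \in G_{\bar x'}$.
  The closed convex hull of $G_{\bar x'} y$ then lies within $\varepsilon$ of $y$, and its unique element of least norm is fixed by $G_{\bar x'}$.
  So $d\bigl( y,V(\bar x') \bigr) \leq \varepsilon$.
  It remains to let $y$ run over a basis of $V(\bar x)$.
\end{proof}

The next argument imitates the construction of principal orbits for compact groups, with Fact~\ref{fct:Stechkin} in the place of a tubular neighbourhood.

\begin{thm}
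  \label{thm:Hilbert}
  Let $X$ be a separable real Banach space satisfying \textnormal{(C)}.
  If $G$ is transitive on the unit sphere and every orbit in $X^2$ is closed, then $X$ is a Hilbert space.
\end{thm}
\begin{proof}
  We may assume that $\dim X \geq 2$.
  Fix a unit vector $a$ and let $H = G_a$.
  Every orbit $Hc = \{c' : (a,c') \in G(a,c)\}$ is closed.
  Let $(c_k)$ be dense in $X$.
  By Fact~\ref{fct:Stechkin} and Baire's theorem, some $b \in X$ has a unique nearest point in each $Hc_k$.
  Let $V = V(a,b)$, a finite dimensional space.
  The group $G_{(a,b)}$ fixes $b$ and preserves $Hc_k$, so it fixes the nearest point.
  Thus $V$ meets every $Hc_k$.

  We claim that $X = HV$.
  Given $c \in X$, take $c_{k_n} \rightarrow c$ and $h_n \in H$ with $h_n c_{k_n} \in V$.
  This sequence is bounded, so we may assume that it converges to some $v \in V$.
  Then $h_n c \rightarrow v$, so $v \in Hc$, proving the claim.
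  Since $H$ fixes $a$, it follows that $\dim V \geq 2$.

  Now let $a' \in V$ be a unit vector close to $a$.
  We have $V(a',b) \subseteq V$, with equality by Lemma~\ref{lem:Envelope}(iii).
  Choose $g \in G$ with $ga' = a$.
  Composing with a member of $H$, we may assume that $gb \in V$.
  Then
  \begin{gather*}
    gV = gV(a',b) = V(a,gb) \subseteq V,
  \end{gather*}
  so $g$ restricts to an isometry of $V$ sending $a'$ to $a$.
  The orbit of $a$ under the isometry group of $V$ is therefore open in the unit sphere of $V$.
  It is also compact, and the sphere is connected, so the orbit is the entire sphere.
  Since a compact linear group preserves an inner product, $V$ is Euclidean.

  Finally, any pair in $X$ can be sent by $G$ to a pair $(\lambda a,c)$, and then by $H$ into $V$.
  Hence $X$ satisfies the parallelogram law.
\end{proof}

\begin{cor}
  \label{cor:Hilbert}
  \begin{enumerate}
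  \item A separable real Banach space which is ultra-homogeneous and $\aleph_0$-categorical is a Hilbert space.
  \item Let $\cK$ be a Fraïssé class of finite dimensional real Banach spaces such that bounded subsets of $\cK_3$ are totally bounded.
    Then $\cK$ has TAP if and only if its members of dimension at most two are tight bases, if and only if all its members are Euclidean.
  \end{enumerate}
\end{cor}
\begin{proof}
  Assume that all isometries between subspaces of $X$ of dimension at most two extend to members of $G$.
  Then $G$ is transitive on the sphere, and the orbit of a pair $\bar x$ is the closed set $\Emb(\langle \bar x \rangle,X)$.
  This gives the first item.
  For the second, $X = \lim \cK$ satisfies (C) by \eqref{eq:Distance} and completeness, so Theorems~\ref{thm:Main} and~\ref{thm:Hilbert} apply.
  Conversely, Hilbert spaces are ultra-homogeneous.
\end{proof}

\subsection{The Gurarij space}

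From now on $\cK$ is the class of all finite dimensional real Banach spaces.
Its limit is the Gurarij space $\bG$, and by a formula of Henson
\begin{gather}
  \label{eq:Henson}
  d^\cK(\bar a,\bar b) = \sup_{\sum |s_i| = 1} \Bigl| \bigl\| {\textstyle\sum} s_i a_i \bigr\| - \bigl\| {\textstyle\sum} s_i b_i \bigr\| \Bigr|,
\end{gather}
see \cite[Fact~3.2 and Theorem~3.3]{Ben15}.
Let $G = \Aut(\bG)$, a dense subset of $\cE = \Emb(\bG,\bG)$.

Let $G$ act continuously by isometries on a complete metric space $Z$, and fix $z \in Z$.
For every $\varepsilon > 0$ there are a finite $F \subseteq \bG$ and $\delta > 0$ such that $d(gz,hz) < \varepsilon$ whenever $g,h \in G$ are $\delta$-close on $F$.
Therefore $g \mapsto gz$ extends to a continuous $G$-equivariant map $\cE \rightarrow Z$, written $i \mapsto iz$.

Let $\cR$ be the set of semi-norms $p$ on $\bG \oplus \bG$ with $p(x,0) = p(0,x) = \|x\|$.
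It is compact and metrisable under point-wise convergence, and contains $p_{i,j}(x,y) = \|ix-jy\|$ for all $i,j \in \cE$.
Its members are approximate isometries in the sense of \cite{Ben15}, that is,
\begin{gather*}
  |p(x,y) - p(x',y)| \leq \|x-x'\| \leq p(x,y) + p(x',y),
\end{gather*}
and similarly in the second variable.
We use the corresponding operations
\begin{gather*}
  qp(x,w) = \inf_y \, p(x,y) + q(y,w), \qquad p^*(x,y) = p(y,x).
\end{gather*}
Composition is associative and monotone, and $\id(x,y) = \|x-y\|$ is neutral.

\begin{lem}
  \label{lem:Displacement}
  \begin{enumerate}
  \item For $p,q \in \cR$ there are $i,j,k \in \cE$ such that $p = p_{i,j}$, $q = p_{j,k}$ and $qp = p_{i,k}$.
  \item The formula $D(p_{i,j}) = d(iz,jz)$ defines a continuous function on $\cR$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Consider the semi-norm $N(x,y,w) = \inf_u p(x,u) + q(u+y,w)$ on $\bG^3$.
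  It satisfies $N(x,-y,0) = p(x,y)$, $N(0,y,w) = q(y,w)$ and $N(x,0,w) = qp(x,w)$.
  Embedding the associated Banach space in $\bG$, we obtain $i,j,k \in \cE$ with $N(x,y,w) = \|ix+jy-kw\|$, as required.

  For the second item, assume that $p_{i_n,j_n} \rightarrow p_{i,j}$.
  The convergence is uniform on compact sets, so by \eqref{eq:Henson} we have $(i_n\bar x,j_n\bar x) \rightarrow (i\bar x,j\bar x)$ in $d^\cK$ for every finite $\bar x$.
  By \eqref{eq:Distance} and a diagonal argument there are $g_n \in G$ with $g_n i_n \rightarrow i$ and $g_n j_n \rightarrow j$.
  Hence $d(i_n z,j_n z) = d(g_n i_n z,g_n j_n z) \rightarrow d(iz,jz)$.
  This shows both that $D$ is well defined (take a constant sequence) and that it is continuous.
\end{proof}

We shall recover $z$ from a greatest idempotent.
This method, and the analogue of the next lemma, are due to Uspenskij \cite{Usp08} in the case of the Urysohn sphere.

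\begin{lem}
  \label{lem:Idempotent}
  Let $e \in \cR$ satisfy $ee = e \geq \id$, and let $A$ be the closed subspace $\{a \in \bG : e(a,a) = 0\}$.
  Then $e(x,y) = \inf_{a \in A} \|x-a\| + \|a-y\|$.
\end{lem}
\begin{proof}
  The inequality $\leq$ holds since $e$ is $1$-Lipschitz in each variable.
  For the other, we first show that for all $x,y$ and $\varepsilon > 0$ there is $u$ such that
  \begin{gather}
    \label{eq:Idempotent}
    e(u,u) < \varepsilon, \qquad \|x-u\| + \|u-y\| < e(x,y) + \varepsilon.
  \end{gather}
  Since $e = e^n$, there is a chain $x = u_0, \ldots, u_n = y$ with $\sum e(u_k,u_{k+1}) < e(x,y) + \varepsilon$.
  As $e \geq \id$, every $u_k$ satisfies the second inequality, and $e(u_k,u_k) \leq 2e(u_k,u_{k+1})$.
  For large $n$, some $u_k$ therefore satisfies the first one as well.

  Let $v_0$ be given by \eqref{eq:Idempotent} for $x$, $y$, $\varepsilon$, and let $v_{m+1}$ be given by it for $v_m$, $v_m$, $2^{-m-1}\varepsilon$.
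  Then $e(v_m,v_m) < 2^{-m}\varepsilon$ and $\|v_m - v_{m+1}\| < 2^{-m}\varepsilon$.
  The limit $a$ of this sequence belongs to $A$, and $\|x-a\| + \|a-y\| < e(x,y) + 5\varepsilon$.
\end{proof}

\begin{thm}
  \label{thm:WEMI}
  There is a closed subspace $A \subseteq \bG$ such that:
  \begin{enumerate}
  \item If $i,j \in \cE$ agree on $A$, then $iz = jz$.
  \item If $i,j \in \cE$ and $iz = jz$, then $iA = jA$.
  \item For each $a \in A$, the set $\{j^{-1}ia : i,j \in \cE, \ iz = jz\}$ is compact.
  \end{enumerate}
  Consequently, $\bG$ has weak elimination of metric imaginaries.
\end{thm}
\begin{proof}
  By Lemma~\ref{lem:Displacement}, the set $\cN = D^{-1}(0)$ is compact, contains $\id$, and is stable under composition and under $p \mapsto p^*$.
  If $p,q \geq \id$ then $qp \geq p,q$.
  The compact set $\{p \in \cN : p \geq \id\}$ is thus directed, so it has a greatest element $e$, and $ee = e$.
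  Let $A$ be as in Lemma~\ref{lem:Idempotent}.

  Assume that $i,j$ agree on $A$, and let $p = p_{i,j}$.
  Then $p(a,w) = \|a-w\|$ for $a \in A$, so
  \begin{gather*}
    pe(x,w) = \inf_{a \in A} \, \|x-a\| + p(a,w) = e(x,w).
  \end{gather*}
  By Lemma~\ref{lem:Displacement} and the triangle inequality in $Z$, we have $D(p) \leq D(e) + D(pe) = 0$.

  Assume next that $iz = jz$, so $p = p_{i,j} \in \cN$.
  Then $p^* e p \in \cN$ and $p^* e p \geq p^* p \geq \id$, whence $p^* e p \leq e$.
  For $a \in A$ this gives
  \begin{gather*}
    0 = p^* e p(a,a) = 2 \inf_{a' \in A} p(a,a') = 2 d(ia,jA).
  \end{gather*}
  Thus $iA \subseteq jA$, with equality by symmetry.

  The set in the third item consists of those $a'$ such that $p(a,a') = 0$ for some $p \in \cN$.
  Say $p_n(a,a_n) = 0$ with $p_n \in \cN$.
  Passing to a subsequence, $p_n \rightarrow p \in \cN$, and by the second item $p(a,a') = 0$ for some $a'$.
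  Then $\|a_n - a'\| \leq p_n(a,a') \rightarrow 0$.

  For the last assertion, let $Z$ be an imaginary sort.
  Since $\bG$ is $\aleph_0$-categorical and eliminates quantifiers \cite{BH17}, any two elementary embeddings of $\bG$ in a common model can be viewed as a pair $i,j \in \cE$.
  The first item then says that $z$ is definable over $A$, and the other two that $A$ is algebraic over $z$.
  This is weak elimination as defined in \cite[Section~1]{Ben18}.
\end{proof}

\begin{thm}
  \label{thm:NoTransitive}
  If $\Aut(\bG)$ acts continuously, transitively and by isometries on a non-empty complete metric space $Z$, then $Z$ is a single point.
\end{thm}
\begin{proof}
  Fix $z \in Z$ and let $A$ be as in Theorem~\ref{thm:WEMI}.
  If $A = 0$ then $G$ fixes $z$ and we are done.
  Assume, toward a contradiction, that $A$ contains a unit vector $v$.

  Embedding $\bG \oplus_1 \bR$ in $\bG$, we get $j \in \cE$ and $f_0 \in \bG$ with $\|jx + tf_0\| = \|x\| + |t|$.
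  By transitivity $jz = gz$ for some $g \in G$, so $jA = gA$.
  Letting $f = g^{-1} f_0$, we have
  \begin{gather}
    \label{eq:Corner}
    \|a + tf\| = \|a\| + |t|, \qquad a \in A, \ t \in \bR.
  \end{gather}
  The space $Z$ is a continuous image of $G$, hence Polish.
  By Fact~\ref{fct:Effros} there is $r > 0$ such that every point at distance less than $r$ from $z$ has the form $uz$, with $u \in G$ and $\|uf-f\| < 1/2$.
  If $k \in \cE$ and $kz = uz$, then $kv \in uA$, so $\|kv + t\,uf\| = 1 + |t|$.
  Therefore
  \begin{gather}
    \label{eq:Persistent}
    k \in \cE, \ d(kz,z) < r \quad \Longrightarrow \quad \|kv + tf\| \geq 1 + t/2 \ \text{ for all } t > 0.
  \end{gather}

  We contradict this by moving $A$ slightly.
  Let $Y = \bG \oplus_\infty (\bG/\bR f)$, and for $0 < t < 1$ define $\iota\colon \bG \rightarrow Y$ and $\kappa_t\colon A \rightarrow Y$ by
  \begin{gather*}
    \iota x = \bigl( x,[x] \bigr), \qquad \kappa_t a = \bigl( (1-t)a,[a] \bigr).
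  \end{gather*}
  Both maps are isometric, the second because $\|[a]\| = \|a\|$ by \eqref{eq:Corner}.
  Moreover, $\|\kappa_t a - \iota a\| = t\|a\|$ and $\|\kappa_t v + t\,\iota f\| = 1$.
  It follows that
  \begin{gather*}
    p_t(x,y) = \inf_{a \in A} \, \|x-a\| + \|\kappa_t a - \iota y\|
  \end{gather*}
  belongs to $\cR$, with $p_t(a,a) \leq t\|a\|$ for $a \in A$, and $p_t(v,-tf) \leq 1$.

  Every accumulation point of $p_t$, as $t \rightarrow 0$, vanishes at $(a,a)$ for all $a \in A$, so it is a zero of $D$ by Theorem~\ref{thm:WEMI}(i).
  By compactness, $D(p_t) \rightarrow 0$.
  Fix $t$ with $D(p_t) < r$, and write $p_t = p_{i,i'}$.
  Choose $h \in G$ so close to $i'$ that $d(iz,hz) < r$ and $\|hf - i'f\| < 1/2$.
  Then $k = h^{-1} i$ satisfies $d(kz,z) < r$ and
  \begin{gather*}
    \|kv + tf\| = \|iv + t\,hf\| < p_t(v,-tf) + t/2 \leq 1 + t/2,
  \end{gather*}
  contradicting \eqref{eq:Persistent}.
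\end{proof}

\begin{thebibliography}{FLMT20}

\bibitem[Ben15]{Ben15}
I.~Ben Yaacov, \emph{Fraïssé limits of metric structures}, J. Symb. Log. \textbf{80} (2015), arXiv:1203.4459.

\bibitem[Ben18]{Ben18}
I.~Ben Yaacov, \emph{On a Roelcke-precompact Polish group that cannot act transitively on a complete metric space}, Israel J. Math. \textbf{224} (2018), arXiv:1510.00238.

\bibitem[BH17]{BH17}
I.~Ben Yaacov and C.~W. Henson, \emph{Generic orbits and type isolation in the Gurarij space}, Fund. Math. \textbf{237} (2017), 47--82.

\bibitem[BNT21]{BNT21}
D.~Bryant, A.~Nies and P.~Tupper, \emph{Fraïssé limits for relational metric structures}, J. Symb. Log. \textbf{86} (2021), arXiv:1901.02122.

\bibitem[BU07]{BU07}
I.~Ben Yaacov and A.~Usvyatsov, \emph{On $d$-finiteness in continuous structures}, Fund. Math. \textbf{194} (2007), 67--88.

\bibitem[CFR20]{CFR}
F.~Cabello Sánchez, V.~Ferenczi and B.~Randrianantoanina, \emph{On Mazur rotations problem and its multidimensional versions}, arXiv:2012.08344.

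\bibitem[Eff65]{Eff65}
E.~G. Effros, \emph{Transformation groups and $C^*$-algebras}, Ann. of Math. \textbf{81} (1965), 38--55.

\bibitem[FL24]{FL24}
V.~Ferenczi and J.~Lopez-Abad, \emph{Envelopes in Banach spaces}, Banach J. Math. Anal. \textbf{18} (2024).

\bibitem[FLMT20]{FLMT20}
V.~Ferenczi, J.~Lopez-Abad, B.~Mbombo and S.~Todorcevic, \emph{Amalgamation and Ramsey properties of $L_p$ spaces}, Adv. Math. \textbf{369} (2020), arXiv:1903.05504.

\bibitem[FR23]{FR23}
V.~Ferenczi and M.~A. Rincón-Villamizar, \emph{Almost Fraïssé Banach spaces}, arXiv:2309.00185.

\bibitem[KR07]{KR07}
A.~S. Kechris and C.~Rosendal, \emph{Turbulence, amalgamation, and generic automorphisms of homogeneous structures}, Proc. Lond. Math. Soc. \textbf{94} (2007), 302--350.

\bibitem[Maz33]{Maz33}
S.~Mazur, \emph{Über konvexe Mengen in linearen normierten Räumen}, Studia Math. \textbf{4} (1933), 70--84.

\bibitem[RF26]{RF26}
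N.~de Rancourt and M.~Fakhoury, \emph{Isometric rigidity and Fraïssé properties of Orlicz sequence spaces}, arXiv:2604.02080.

\bibitem[Ste63]{Ste63}
S.~B. Stechkin, \emph{Approximation properties of sets in normed linear spaces} (Russian), Rev. Math. Pures Appl. \textbf{8} (1963), 5--18.

\bibitem[Usp08]{Usp08}
V.~V. Uspenskij, \emph{On subgroups of minimal topological groups}, Topology Appl. \textbf{155} (2008), 1580--1606.

\end{thebibliography}

\end{document}
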